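# Rational wavefront sets for finite reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected reductive group over a field with $q$ elements, of very good characteristic, and let $\pi$ be an irreducible representation of $G^F$. We order the rational nilpotent orbits by a geometric condition. Among the orbits for which $\pi$ has a generalized Whittaker model, we show that the maximal ones all lie in the Kawanaka wavefront orbit. This holds for every $q$. When $q$ exceeds a bound depending only on the root datum, every orbit below a maximal one also occurs, and we find the main term of each multiplicity. Examples show that some bound is necessary. These statements were previously known for symplectic and orthogonal groups in large characteristic.

## 1. Introduction

Let $k$ be a field with $q$ elements and characteristic $p$. Let $G$ be a connected reductive group over $k$, with Frobenius map $F$, Lie algebra $\mathfrak g$ and nilpotent cone $\mathcal N$. Our standing assumption is:

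> $p$ is very good for $G$, or $G$ is $\mathrm{GL}_n$ or $\mathrm U_n$.

A *rational orbit* is a $G^F$-orbit $\mathcal O\subset\mathcal N^F$. We write $\mathcal O^{\rm st}$ for the geometric orbit containing it, and put $d(\mathcal O)=\frac12\dim\mathcal O^{\rm st}$. For $X\in\mathcal O$, let $A_X=C_G(X)/C_G(X)^\circ$ and $a(\mathcal O)=|A_X^F|$.

Let $\Gamma_{\mathcal O}$ be the generalized Gelfand–Graev representation of $\mathcal O$. For $\pi\in\operatorname{Irr}(G^F)$, which we identify with its character, set
$$
m_{\mathcal O}(\pi)=\langle\pi,\Gamma_{\mathcal O}\rangle,\qquad
\mathscr O(\pi)=\{\mathcal O\mid m_{\mathcal O}(\pi)\ne0\}.
$$
The set $\mathscr O(\pi)$ is the *rational wavefront set* of $\pi$. Let $d_\pi$ be the largest value of $d$ on it, and let $\mathscr O(\pi)^{\max,\rm st}$ consist of the members attaining this value. They all lie in one geometric orbit $\mathbb O_\pi$, the *Kawanaka wavefront orbit* [Lu92, Ta].

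To order the rational orbits, take $X\in\mathcal O$ and $X'\in\mathcal O'$, and let $\Sigma_X$ be the transversal affine space through $X$ defined in Section 2.2. Let $\nu(\mathcal O,\mathcal O')$ be the number of $F$-stable connected components of
$$
\mathcal T(X,X')=\{g\in G\mid \operatorname{Ad}(g)X'\in\Sigma_X\}.
$$
We write $\mathcal O\preccurlyeq\mathcal O'$ if $\nu(\mathcal O,\mathcal O')>0$. This is a partial order (Lemma 2.1). We denote by $\mathscr O(\pi)^{\max}$ the set of maximal members of $\mathscr O(\pi)$, and a bar denotes downward closure.

### 1.1. Rational wavefront sets

The representations $\Gamma_{\mathcal O}$ are due to Kawanaka [Ka]. Lusztig [Lu92] expressed them through intersection cohomology, and Taylor [Ta] extended this work to small primes. Their results identify $\mathbb O_\pi$, but do not describe which rational orbits occur below it.

For symplectic and full orthogonal groups, Wang [W, Theorem 1.1] proved
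$$
\mathscr O(\pi)^{\max}=\mathscr O(\pi)^{\max,\rm st},\qquad
\mathscr O(\pi)=\overline{\mathscr O(\pi)^{\max}},
$$
with respect to an order $\leqslant$ defined on signed Young diagrams. He assumes $p>3(h-1)$, where $h$ is the Coxeter number. For such $p$ and large $q$, Li and Wang treated special orthogonal groups [LW1]. They also showed, for symplectic and orthogonal groups, that the multiplicities are polynomials in $q$, and computed the leading terms [LW2]. These papers rest on descent, Gan–Gross–Prasad branching and the theta correspondence, which are specific to classical groups.

Over $p$-adic fields the analogue of the second equality holds, by [GGS] for $\mathrm{GL}_n$ and by Deng [De] in general. The analogue of the first already fails for $\mathrm{Sp}_4$ [Ts].

### 1.2. Main results

Throughout, the word *bounded* and the symbols $O(\cdot)$, $\ll$, $\asymp$ refer to constants that depend only on the root datum of $G$ over $\bar k$.

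**Theorem 1.1.** *Let $\pi\in\operatorname{Irr}(G^F)$.*

*(i) For every $q$, we have $\mathscr O(\pi)^{\max}=\mathscr O(\pi)^{\max,\rm st}$.*

*(ii) There is a constant $q_0$, depending only on the root datum, such that $\mathscr O(\pi)=\overline{\mathscr O(\pi)^{\max}}$ whenever $q\geqslant q_0$.*

The theorem includes the exceptional groups and the spin groups. The next result extends the degree and leading-term formulas of [LW2] to all types.

**Theorem 1.2.** *The multiplicities $m_{\mathcal O'}(\pi)$ with $\mathcal O'\in\mathscr O(\pi)^{\max}$ are bounded. For every rational orbit $\mathcal O$,*
$$
m_{\mathcal O}(\pi)=q^{\,d_\pi-d(\mathcal O)}
\Bigg(\sum_{\mathcal O'\in\mathscr O(\pi)^{\max}}
\frac{\nu(\mathcal O,\mathcal O')}{a(\mathcal O')}\,m_{\mathcal O'}(\pi)+O(q^{-1})\Bigg).
$$

For the groups considered in [W], the orders $\preccurlyeq$ and $\leqslant$ agree (Proposition 6.1). The condition $p>3(h-1)$ can therefore be removed.

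**Corollary 1.3.** *Let $G$ be a symplectic or full orthogonal group, with the order $\leqslant$ of [W]. Then Theorem 1.1(i) holds for every odd $q$. Theorem 1.1(ii) holds for every odd $q$ beyond a bound depending only on the rank.*

The two parts of Theorem 1.1 behave differently over small fields.

**Proposition 1.4.** *The equality in Theorem 1.1(ii) fails for some representation of $\mathrm{Sp}_4(\mathbb F_3)$. For every $q$, it fails for some representation of $\mathrm U_{q+1}(\mathbb F_q)$.*

In particular, $q_0$ cannot be independent of the rank.

### 1.3. Ideas of the proof

We start from an expansion
$$
m_{\mathcal O}(\pi)=\sum_{\mathcal O'\succcurlyeq\mathcal O}c_\pi(\mathcal O')\,I(\mathcal O,\mathcal O'),
$$
a finite counterpart of the local character expansion. It is obtained by the Fourier transform method of [Lu92]. The main step is the inequality
$$
|c_\pi(\mathcal O)|^2\ll \frac{q^{d(\mathcal O)}m_{\mathcal O}(\pi)}{\pi(1)}\ll1. \tag{1.1}
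$$
For a maximal orbit one has $c_\pi(\mathcal O)=m_{\mathcal O}(\pi)\geqslant1$. Then (1.1) gives $\pi(1)\asymp q^{d(\mathcal O)}$, which determines $d(\mathcal O)$ when $q$ is large.

Up to normalization, the middle term of (1.1) is the squared $L^2$-norm of a Bessel function of $\pi$. We show that this function is a combination of trace functions of pure perverse sheaves, and that $c_\pi(\mathcal O)$ can be read from their stalks at $1$.

Purity comes from a cleanness theorem for Whittaker averaging along an arbitrary nilpotent orbit (Theorem 3.1). Bezrukavnikov, Braverman and Mirković [BBM] proved such a theorem for generic characters of unipotent radicals, which covers the regular orbit. Like them, we make stalks vanish by examining stabilizers. To reach all orbits, we combine the wonderful compactification with the optimality of associated cocharacters. Related exactness results in characteristic zero appear in [Lo, DF].

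Finally, a congruence for the Glauberman correspondence carries Theorem 1.1(i) from large fields to all fields. For other uses of this correspondence as a base change for finite reductive groups, see [Ge, Co, CG].

### 1.4. Remarks on the characteristic and the field

The standing assumption provides associated cocharacters, a Springer isomorphism, and the Fourier transform results of [Le].

We do not compute $q_0$, so we do not compare it with the lower bounds on $q$ required in [W, Theorem 2.2] and [LW1, LW2]. We also do not describe $\mathscr O(\pi)^{\max}$ in terms of Lusztig parameters, or prove polynomiality in $q$. The only result of [W] that we use is a combinatorial lemma. It is needed only for one implication in Proposition 6.1, and hence for the second assertion of Corollary 1.3.

### 1.5. Organization of this paper

Section 2 sets up the notation and the order. Section 3 proves the cleanness theorem, and Section 4 derives the expansion. Theorems 1.1 and 1.2 are proved in Section 5. Section 6 deals with classical groups.

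## 2. Wavefront sets and nilpotent orbits

### 2.1. Generalized Gelfand–Graev representations

We refer to [Ja, §5], [Mc], [Pr] and [Ta, §§3–5] for this subsection. Fix a nontrivial additive character $\psi$ of $k$, and a nondegenerate invariant symmetric form $\langle\,,\rangle$ on $\mathfrak g$ defined over $k$. Let $\mathcal U$ be the unipotent variety. Fix a $G$-equivariant $k$-isomorphism $\phi:\mathcal U\to\mathcal N$ adapted to Kawanaka's construction, as in [Ta, §4]. For symplectic and orthogonal groups one can take the Cayley map.

Let $X\in\mathcal O$. Choose a cocharacter $\gamma$ over $k$ whose inverse is associated with $X$. Two choices are conjugate under $C_G(X)^F$. In the grading $\mathfrak g=\bigoplus\mathfrak g_i$ defined by $\gamma$, we have $X\in\mathfrak g_{-2}$. We need two properties.

**(A1)** We have $[X,\mathfrak g_i]=\mathfrak g_{i-2}$ for $i\leqslant0$, and the orbit map $G\to\mathcal O^{\rm st}$ is smooth.

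**(A2)** (Optimality [Pr, Mc].) Let $T\supset\gamma(\mathbb G_m)$ be a maximal torus. Identify rational characters and cocharacters of $T$ by a Weyl-invariant inner product. Let $S$ be the set of roots $\beta$ such that $X$ has a nonzero component in $\mathfrak g_{-\beta}$. If a rational cocharacter $\mu$ satisfies $(\beta,\mu)\geqslant2$ for all $\beta\in S$, then $\|\mu\|\geqslant\|\gamma\|$.

Let $P$ be the parabolic subgroup with Lie algebra $\mathfrak g_{\geqslant0}$. Let $N$ be its normal unipotent subgroup with Lie algebra $\mathfrak n=\mathfrak g_{\geqslant2}$. Put
$$
D=\dim G,\qquad n=\dim N,\qquad d=d(\mathcal O)=n+\tfrac12\dim\mathfrak g_1 .
$$
Then $\phi(N)=\mathfrak n$, and $f(u)=\langle X,\phi(u)\rangle$ is a homomorphism $N\to\mathbb G_a$. On a root subgroup $U_\beta$, equivariance under $T$ gives $\phi(x_\beta(s))=s\,e_\beta$ with $0\ne e_\beta\in\mathfrak g_\beta$. Hence $f$ is linear in root coordinates.

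The representation $\operatorname{Ind}_{N^F}^{G^F}(\psi\circ f)$ is a sum of $q^{d-n}$ copies of $\Gamma_{\mathcal O}$. Therefore
$$
m_{\mathcal O}(\pi)=q^{-d}\sum_{u\in N^F}\pi(u)\,\psi(-f(u)). \tag{2.1}
$$
The labelling of orbits in [W] differs from ours by a fixed scalar on $\mathfrak g$. This does not affect the orders.

### 2.2. Partial order on rational orbits

Set
$$
\Sigma_X=X+\mathfrak n^\perp=X+\mathfrak g_{\geqslant-1}.
$$
The action $\varrho(t)\xi=t^2\operatorname{Ad}(\gamma(t))\xi$ contracts $\Sigma_X$ to $X$. By (A1), the map
$$
G\times\Sigma_X\to\mathfrak g,\qquad (g,\xi)\mapsto\operatorname{Ad}(g)\xi \tag{2.2}
$$
is smooth at $(1,X)$. Translation and contraction show that it is smooth everywhere. The variety $\mathcal T(X,X')$ is isomorphic to its fibre over $X'$, and so is smooth.

Let $k_r$ be the extension of $k$ of degree $r$, and put $E_r=k_r((t))$.

**Lemma 2.1.** *Let $r$ be a sufficiently large prime, and let $X\in\mathcal O$, $X'\in\mathcal O'$. Then $\mathcal O\preccurlyeq\mathcal O'$ if and only if $X$ lies in the $t$-adic closure of $\operatorname{Ad}G(E_r)X'$. The relation $\preccurlyeq$ is a partial order, and $\mathcal O\prec\mathcal O'$ implies $d(\mathcal O)<d(\mathcal O')$.*

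*Proof.* A permutation of fewer than $r$ points has the same fixed points as its $r$-th power. We may therefore assume that $F$ and $F^r$ fix the same components of the finitely many varieties below. If such a variety has an $E_r$-point, it has an $F^r$-stable component, because $k_r$ is algebraically closed in $E_r$.

Suppose that $\mathcal O\preccurlyeq\mathcal O'$. By the Lang–Weil estimate, there is $g\in G(k_r)$ with $\xi=\operatorname{Ad}(g)X'\in\Sigma_X$. Scaling $X'$ by $t^2$ is achieved by its associated cocharacter. Thus the elements $\varrho(t^j)\xi$ lie in $\operatorname{Ad}G(E_r)X'$, and they converge to $X$.

Conversely, the image of (2.2) on $E_r$-points is an open neighbourhood of $X$. If it meets $\operatorname{Ad}G(E_r)X'$, then $\mathcal T(X,X')$ has an $E_r$-point, and $\mathcal O\preccurlyeq\mathcal O'$.

It follows that $\preccurlyeq$ is reflexive and transitive, and that it implies the Zariski closure relation. Suppose now that $\mathcal O\preccurlyeq\mathcal O'$ and $\mathcal O^{\rm st}=\mathcal O'^{\rm st}$. By (A1), the $G(E_r)$-orbits in $\mathcal O^{\rm st}(E_r)$ are open, so $X$ and $X'$ are conjugate under $G(E_r)$. Their transporter then has an $F$-stable component. By Lang's theorem it has a $k$-point, and $\mathcal O=\mathcal O'$. ∎

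## 3. Whittaker averaging

Fix a prime $\ell\neq p$ and an isomorphism $\bar{\mathbb Q}_\ell\cong\mathbb C$. We write $t_{\mathcal K}$ for the trace function of a complex with Frobenius structure, and $\mathcal K\langle j\rangle=\mathcal K[j](j/2)$. Let $\mathcal L$ be the Artin–Schreier sheaf on $N$ with trace function $\psi(-f(u))$. Define $\mathrm{pr},\mathrm{mult}:N\times G\to G$ by $\mathrm{pr}(u,g)=g$ and $\mathrm{mult}(u,g)=ug$, and put
$$
\operatorname{Av}(\mathcal K)=\mathrm{pr}_!(\mathcal L\otimes \mathrm{mult}^*\mathcal K)\langle n\rangle .
$$

**Theorem 3.1.** *Let $\mathcal K$ be a conjugation-equivariant perverse sheaf on $G$, and let $\mathcal M=\mathcal L\otimes\mathrm{mult}^*\mathcal K$. Then the natural map $\mathrm{pr}_!\mathcal M\to\mathrm{pr}_*\mathcal M$ is an isomorphism. Consequently $\operatorname{Av}(\mathcal K)$ is perverse, and it is pure of weight $0$ if $\mathcal K$ is.*

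For the proof we work over $\bar k$. Choose a maximal torus and a Borel subgroup with $\gamma(\mathbb G_m)\subset T\subset B\subset P$. Let $B^-$ be the opposite Borel subgroup, $U$ and $U^-$ the unipotent radicals, $\Delta$ the set of simple roots, and $W$ the Weyl group.

**Lemma 3.2.** *Let $\omega$ be a character of $T$ and let $x\in P$. Suppose that $f$ vanishes on $xU_\beta x^{-1}$ for every root $\beta$ with $(\beta,\gamma)=2$ and $(\beta,\omega)>0$. Then $(\omega,\gamma)\leqslant0$.*

*Proof.* Let $l\in C_G(\gamma)$ be the Levi component of $x$, and put $X_1=\operatorname{Ad}(l)^{-1}X$. The cocharacter $\gamma^{-1}$ is also associated with $X_1$. For $(\beta,\gamma)=2$ we have
$$
f(x\,x_\beta(s)\,x^{-1})=s\langle X_1,e_\beta\rangle .
$$
Thus every root in the set $S$ attached to $X_1$ satisfies $(\beta,\omega)\leqslant0$. By (A2), $\|\gamma-\epsilon\omega\|\geqslant\|\gamma\|$ for all rational $\epsilon>0$. Let $\epsilon\to0$. ∎

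*Proof of Theorem 3.1.* The complex $\mathcal M\langle n\rangle$ is perverse, and it is pure of weight $0$ if $\mathcal K$ is. Since $\mathrm{pr}$ is affine, the second assertion follows from the first by [BBD, 4.1.1, 4.1.2, 5.1.14].

*Step 1. Compactification.* Let $\overline G$ be the wonderful compactification of $G_{\rm ad}$ [BK, §6.1]. It is a smooth projective $G\times G$-variety. Embed $T_{\rm ad}$ in $Z=\mathbb A^\Delta$ by $t\mapsto(\alpha(t)^{-1})_{\alpha\in\Delta}$. The inclusion $T_{\rm ad}\subset\overline G$ extends to $Z$, and $Z\cap G_{\rm ad}=T_{\rm ad}$. The map
$$
G\times G\times Z\to\overline G,\qquad (a,b,z)\mapsto azb^{-1},
$$
restricts to an open immersion on $U^-\times U\times Z$ whose image meets every $G\times G$-orbit. So this map is smooth and surjective.

Identify $N$ with its image in $G_{\rm ad}$, which is closed, and let $j:N\times G\to\overline G\times G$ be the inclusion. It suffices to show that $j_*\mathcal M$ vanishes outside $G_{\rm ad}\times G$. We check this after pulling back along the smooth surjection
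$$
\mathcal Y=G\times G\times Z\times G\to\overline G\times G,\qquad
(a,b,z,y)\mapsto(azb^{-1},\,bya^{-1}).
$$
Let $j':\Omega\to\mathcal Y$ be the preimage of $N\times G$. On $\Omega$ we have the morphisms $u=azb^{-1}\in N\subset G$ and $\tau=a^{-1}ub\in T$, the second being a lift of $z$. Since $u\cdot bya^{-1}=a(\tau y)a^{-1}$, the equivariance of $\mathcal K$ identifies the pullback of $\mathcal M$ with
$$
\mathcal M'=u^*\mathcal L\otimes(\tau y)^*\mathcal K .
$$

Suppose, for a contradiction, that $j'_*\mathcal M'$ has a nonzero stalk at a point $\eta=(a,b,z,y)$ with $z_\alpha=0$ for some $\alpha\in\Delta$. Let $\omega$ be a positive multiple of the fundamental weight of $\alpha$ that lies in the root lattice. By the Bruhat decomposition,
$$
a\in x_1\dot w_1B,\qquad b\in x_2\dot w_2B^-,\qquad\text{with } x_1,x_2\in P,\ \ w_1,w_2\in W .
$$

*Step 2. The stabilizer of $\eta$.* The endomorphisms $v\mapsto t^{-1}vt$ of $U$, for $t\in T_{\rm ad}$, extend to an algebraic family $\theta_z$ indexed by $z\in Z$. Similarly, the endomorphisms $v\mapsto tvt^{-1}$ of $U^-$ extend to a family $\theta_z^-$. Let $N\times U$ and $N\times U^-$ act on $\mathcal Y$ by
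$$
\begin{aligned}
(h,v)\cdot(a,b,z,y)&=(hav^{-1},\ b\,\theta_z(v)^{-1},\ z,\ y),\\
(h,v)\cdot(a,b,z,y)&=(a\,\theta^-_z(v)^{-1},\ hbv^{-1},\ z,\ y),
\end{aligned}
$$
respectively. Both actions preserve $\Omega$, $\tau$ and $y$. They replace $u$ by $hu$ and by $uh^{-1}$. Hence the pullbacks of $\mathcal M'$ under the action maps are $\mathcal L^{\pm1}\boxtimes\bar{\mathbb Q}_\ell\boxtimes\mathcal M'$. By smooth base change the same holds for $j'_*\mathcal M'$. As the stalk at $\eta$ is nonzero, $\mathcal L$ pulls back to a constant sheaf on every subgroup $\mathbb G_a$ that fixes $\eta$.

Let $R$ be the normal subgroup of $B$ generated by the $U_\beta$ with $(\beta,\omega)>0$. These are the positive roots involving $\alpha$, so $\theta_z$ kills $R$. Thus $(ava^{-1},v)$ fixes $\eta$ whenever $v\in R$ and $ava^{-1}\in N$. The group $N\cap aRa^{-1}$ contains $x_1U_\beta x_1^{-1}$ for all $\beta$ with $(\beta,\gamma)=2$ and $(\beta,w_1\omega)>0$. The function $f$ is linear on each of these subgroups, so it must vanish on them.

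Lemma 3.2 now applies to $x_1$ and $w_1\omega$. Using the second action in the same way, it applies to $x_2$ and $-w_2\omega$. We obtain
$$
(w_1\omega,\gamma)\leqslant0\leqslant(w_2\omega,\gamma). \tag{3.1}
$$

*Step 3. The closure of $\Omega$.* Let $V$ be the simple $G_{\rm ad}$-module of highest weight $\omega$, with its grading by $\gamma$. Call an endomorphism of $V$ *raising* if it maps each $V_{\geqslant i}$ into $V_{\geqslant i+1}$. The raising endomorphisms form a linear subspace, stable under left and right multiplication by $P$.

The weight $\omega$, and each difference $\omega-\omega'$ with $\omega'\neq\omega$ a weight of $V$, is a sum of simple roots in which $\alpha$ occurs. Hence $t\mapsto\omega(t)^{-1}$ and $\rho(t)=\omega(t)^{-1}t\in\operatorname{End}V$ extend to $Z$. At our point $z$, the first vanishes, and $\rho(z)$ is the $T$-equivariant projection onto the highest weight line.

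On $\Omega$, the endomorphism
$$
a\rho(t)b^{-1}-\omega(t)^{-1}=\omega(t)^{-1}(u-1)
$$
is raising. Since $\eta$ lies in the closure of $\Omega$, the endomorphism $a\rho(z)b^{-1}$ is raising. It is a nonzero multiple of $x_1\dot w_1\rho(z)\dot w_2^{-1}x_2^{-1}$, so $\dot w_1\rho(z)\dot w_2^{-1}$ is raising too. This last map sends the line of weight $w_2\omega$ onto the line of weight $w_1\omega$. Therefore $(w_1\omega,\gamma)>(w_2\omega,\gamma)$, which contradicts (3.1). ∎

## 4. Character sheaves and Whittaker multiplicities

### 4.1. Character sheaves

Let $\mathcal S$ be a Kummer local system on $T$, and let $w\in W$ fix $\mathcal S$. The map $B\dot wB\to T$ gives a rank one local system on $\{(g,hB)\mid h^{-1}gh\in B\dot wB\}$. Let $K_w^{\mathcal S}$ be its direct image with compact supports on $G$.

The character sheaves in the *series* $W\mathcal S$ are the simple constituents of the perverse cohomology sheaves of the $K_w^{\mathcal S}$. Each is a direct summand of a successive extension of shifts of these complexes [Lu85, §§2, 12]. We normalize $\mathrm{IC}(\mathcal E)$ so that it extends $\mathcal E$ placed in degree $0$. We use four known results.

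**(C1)** Give each $F$-stable character sheaf $\mathcal A$ a Frobenius structure that is pure of weight $0$. The functions $\chi_{\mathcal A}=(-q^{1/2})^{D}t_{\mathcal A}$ form an orthonormal basis of the class functions on $G^F$ [Lu85, §25].

**(C2)** Suppose that $\mathcal A|_{\mathcal U}\ne0$. There is a Levi subgroup $L$, with centre of dimension $s$, such that $\mathcal A|_{\mathcal U}[-s]$ is a direct sum of simple equivariant perverse sheaves, all attached to $L$ by the generalized Springer correspondence [Lu84, §6], [Lu86, §2].

**(C3)** Let $\mathcal Q$ be a simple equivariant perverse sheaf on $\mathcal N\cong\mathcal U$ attached to $L$. Its Verdier dual is also attached to $L$. If $\widehat{\mathcal Q}$ is its Fourier transform on $\mathfrak g$, then $\widehat{\mathcal Q}|_{\mathcal N}[-s]$ is a simple perverse sheaf [Lu92, §5], [Le, Chapters 5–6].

**(C4)** For an equivariant local system $\mathcal E$ on a nilpotent orbit, $\mathrm{IC}(\mathcal E)$ has no cohomology sheaves in odd degree [Lu85, 24.8].

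### 4.2. Complexity

Embed $G$ in an affine space by means of its Chevalley model over $\mathbb Z$. The complexity of a complex, in the sense of [SFFK, §§6–7], has the following properties, uniformly in $p$.

**(Q1)** Constant sheaves, Artin–Schreier sheaves on $\mathbb A^1$ and Kummer sheaves on $T$ have bounded complexity. Bounded complexity is preserved by extensions and tensor products. It is also preserved by $*$-pullback and $!$-pushforward, provided the varieties and maps are given by a bounded number of polynomials of bounded degree.

**(Q2)** If a complex has bounded complexity, its stalks and its compactly supported cohomology have bounded total dimension. Its perverse cohomology sheaves have in all a bounded number of simple constituents, each of bounded complexity.

**(Q3)** Let $\mathcal P_i$ be geometrically simple, pairwise geometrically nonisomorphic perverse sheaves, pure of weight $0$ and of bounded complexity. Then
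$$
\sum_{g\in G^F}t_{\mathcal P_i}(g)\overline{t_{\mathcal P_j}(g)}=\delta_{ij}+O(q^{-1/2}).
$$

For $X'\in\mathcal O'$, let $\mathcal R_{X'}$ be the direct image of $\bar{\mathbb Q}_\ell$ under the finite étale map $G/C_G(X')^\circ\to\mathcal O'^{\rm st}$. By Lang's theorem, its trace function is $a(\mathcal O')$ times the characteristic function of $\mathcal O'$.

**Lemma 4.1.** *(i) The complexes $\mathcal A$, $\operatorname{Av}(\mathcal A)$ and $\mathrm{IC}(\mathcal R_{X'})$ have bounded complexity.*

*(ii) Every $\pi\in\operatorname{Irr}(G^F)$ can be written as $\pi=\sum x_{\mathcal A}\chi_{\mathcal A}$, with a bounded number of terms and $|x_{\mathcal A}|\leqslant1$.*

*Proof.* (i) Cutting $G/B$ into Bruhat cells expresses $K_w^{\mathcal S}$ as an extension of $|W|$ direct images of pullbacks of $\mathcal S$. By (Q1) and (Q2), each series has a bounded number of members, all of bounded complexity. Since $f$ is linear in root coordinates, (Q1) applies to $\operatorname{Av}(\mathcal A)$.

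Let $o:G\to\mathfrak g$ be the orbit map of $X'$. On $\mathcal O'^{\rm st}$, the top cohomology sheaf of $o_!\bar{\mathbb Q}_\ell$ is a twist of $\mathcal R_{X'}$. So the simple summands of $\mathrm{IC}(\mathcal R_{X'})$, counted with multiplicity, are up to shift perverse constituents of $o_!\bar{\mathbb Q}_\ell$. Now apply (Q2).

(ii) We claim that the convolution $K_w^{\mathcal S}*K_{w'}^{\mathcal S'}$ vanishes if $\mathcal S'\notin W\mathcal S$. Its stalk at $g$ is the compactly supported cohomology of a rank one local system on
$$
\{(x,hB,h'B)\mid h^{-1}xh\in B\dot wB,\ \ h'^{-1}x^{-1}gh'\in B\dot w'B\}.
$$
Fix $(hB,h'B)$. A maximal torus of $hBh^{-1}\cap h'Bh'^{-1}$ acts on the fibre by $x\mapsto xt$. Under this action the local system transforms by the ratio of a $W$-conjugate of $\mathcal S$ and a $W$-conjugate of $\mathcal S'$. This ratio is nontrivial, so the fibre has no compactly supported cohomology. The claim follows.

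Thus $\chi_{\mathcal A}*\chi_{\mathcal A'}=0$ when $\mathcal A$ and $\mathcal A'$ lie in different series. Two class functions with zero convolution have no irreducible constituent in common. So only one series contributes to $\pi$, and (C1) completes the proof. ∎

### 4.3. The expansion

Let $i:\mathcal N\to\mathfrak g$ be the inclusion, and let $i_X$ denote the inclusion of the point $X$. Let $\mathcal M$ be a complex on $\mathfrak g$ that is equivariant under $G$ and under the action $\xi\mapsto t^2\xi$ of $\mathbb G_m$. Then there is a canonical isomorphism
$$
R\Gamma_c(\Sigma_X,\mathcal M)\cong i_X^!\mathcal M\langle2n\rangle. \tag{4.1}
$$
Indeed, the contraction principle [Sp] for $\varrho$ identifies the left side with the costalk of $\mathcal M|_{\Sigma_X}$ at $X$. Since (2.2) is smooth, the $*$-restriction of $\mathcal M$ to $\Sigma_X$ is its $!$-restriction twisted by $\langle 2n\rangle$.

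Formula (4.1) applies to every simple $G$-equivariant perverse sheaf on $\mathcal N$, because the stabilizer of a nilpotent element in $G\times\mathbb G_m$ has the same component group as its stabilizer in $G$. It therefore also applies to their Fourier transforms.

We define the Fourier transform with kernel $\psi(-\langle x,\xi\rangle)$ and twist $\langle D\rangle$. For an $F$-stable character sheaf $\mathcal A$, put
$$
\mathcal K_{\mathcal A}=i_*\phi_*(\mathcal A|_{\mathcal U}),\qquad
\mu(\mathcal A)=i^!\widehat{\mathcal K_{\mathcal A}} .
$$
By (C2) and the Verdier dual of (C3), $\mu(\mathcal A)$ is a geometrically semisimple perverse sheaf. Its decomposition by supports,
$$
\mu(\mathcal A)=\bigoplus_{\mathbb O}\mathrm{IC}(\mathcal E_{\mathcal A,\mathbb O})\langle\dim\mathbb O\rangle, \tag{4.2}
$$
is canonical, and hence compatible with Frobenius.

Integrating the Fourier kernel over $\Sigma_X=X+\mathfrak n^\perp$ gives
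$$
R\Gamma_c(\Sigma_X,\widehat{\mathcal K_{\mathcal A}})\cong R\Gamma_c(N,\mathcal L\otimes\mathcal A)\langle 2n-D\rangle .
$$
Together with (4.1), this yields
$$
\operatorname{Av}(\mathcal A)_1\cong i_X^!\mu(\mathcal A)\langle D+n\rangle. \tag{4.3}
$$

Let $\pi=\sum x_{\mathcal A}\chi_{\mathcal A}$, and write $d'=d(\mathcal O')$. Define
$$
c_\pi(\mathcal O)=\sum_{\mathcal A}x_{\mathcal A}\,t_{\mathcal E_{\mathcal A,\mathcal O^{\rm st}}}(X),\qquad
I(\mathcal O,\mathcal O')=\frac{q^{\,n-d-d'}}{a(\mathcal O')}\sum_{\xi\in\Sigma_X^F}t_{\mathrm{IC}(\mathcal R_{X'})}(\xi).
$$

**Proposition 4.2.** *(i) We have $m_{\mathcal O}(\pi)=\sum_{\mathcal O'}c_\pi(\mathcal O')\,I(\mathcal O,\mathcal O')$.*

*(ii) We have $I(\mathcal O,\mathcal O)=1$, and $I(\mathcal O,\mathcal O')=0$ unless $\mathcal O\preccurlyeq\mathcal O'$. Moreover,*
$$
I(\mathcal O,\mathcal O')=q^{d'-d}\Big(\frac{\nu(\mathcal O,\mathcal O')}{a(\mathcal O')}+O(q^{-1})\Big).
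$$

*(iii) For $j=2d-D-n$,*
$$
c_\pi(\mathcal O)=q^{-j/2}\sum_{\mathcal A}x_{\mathcal A}\operatorname{tr}\big(F,H^j(\operatorname{Av}(\mathcal A)_1)\big).
$$

*Proof.* (i) Take traces in (4.3), and use (2.1) and (4.1). This gives
$$
q^dm_{\mathcal O}(\pi)=q^n\sum_{\xi\in\Sigma_X^F}\sum_{\mathcal A}x_{\mathcal A}t_{\mu(\mathcal A)}(\xi).
$$
On an $F$-stable orbit, the trace functions of the $F$-stable simple equivariant local systems form a basis of the $G^F$-invariant functions. Hence $t_{\mathcal E}\mapsto t_{\mathrm{IC}(\mathcal E)}$ extends to a well-defined linear map. By (4.2),
$$
\sum_{\mathcal A}x_{\mathcal A}t_{\mu(\mathcal A)}
=\sum_{\mathcal O'}\frac{q^{-d'}c_\pi(\mathcal O')}{a(\mathcal O')}\,t_{\mathrm{IC}(\mathcal R_{X'})},
$$
and (i) follows.

(ii) We have $i_X^!\mathrm{IC}(\mathcal R_X)=(\mathcal R_X)_X\langle-4d\rangle$. So (4.1) gives $I(\mathcal O,\mathcal O)=1$.

Since (2.2) is smooth, $Y=\Sigma_X\cap\mathcal O'^{\rm st}$ is empty or smooth of pure dimension $e=2d'-n$. For the same reason, the restriction of $\mathrm{IC}(\mathcal R_{X'})$ to $\Sigma_X$ is $\mathrm{IC}(\mathcal R_{X'}|_Y)$.

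The local system $\mathcal R_{X'}|_Y$ comes from the covering $\mathcal T(X,X')/C_G(X')^\circ\to Y$. It is therefore a direct sum indexed by $\pi_0(\mathcal T(X,X'))$, and so is its intermediate extension. Frobenius permutes the summands. If it fixes none of them, the trace function is zero. This proves the vanishing statement.

The group $H_c^i(\Sigma_X,\mathrm{IC}(\mathcal R_{X'}))$ has weights $\leqslant i$, and has bounded dimension by Lemma 4.1. It vanishes for $i>2e$. It also vanishes for odd $i$, by (4.1), duality and (C4). For $i=2e$ it is the permutation module on $\pi_0(\mathcal T(X,X'))$, twisted by $(-e)$. The trace formula now shows that the sum defining $I(\mathcal O,\mathcal O')$ equals $\nu(\mathcal O,\mathcal O')q^e+O(q^{e-1})$.

(iii) The summands of (4.2) with $\mathbb O\ne\mathcal O^{\rm st}$ have costalk at $X$ in degrees $>2d$. The remaining summand has costalk $(\mathcal E_{\mathcal A,\mathcal O^{\rm st}})_X\langle-2d\rangle$. By (4.3),
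$$
H^j(\operatorname{Av}(\mathcal A)_1)\cong(\mathcal E_{\mathcal A,\mathcal O^{\rm st}})_X(-j/2),
$$
which proves (iii). ∎

## 5. Rational wavefront sets for reductive groups

### 5.1. The basic inequality

**Proposition 5.1.** *If $q$ exceeds a bound depending only on the root datum, then (1.1) holds for all $\pi$ and all $\mathcal O$.*

*Proof.* Put $J=\sum x_{\mathcal A}t_{\operatorname{Av}(\mathcal A)}$. We compute its $L^2$-norm in two ways.

Let $\Pi$ be the orthogonal projection of $\pi$ onto its $(N^F,\psi\circ f)$-eigenspace. It has rank $q^{d-n}m_{\mathcal O}(\pi)$, and
$$
J(g)=(-q^{1/2})^{-D-n}\sum_{u\in N^F}\psi(-f(u))\,\pi(ug)
=\pm\, q^{(n-D)/2}\operatorname{tr}(\Pi\circ\pi(g)).
$$
As $\pi$ is irreducible, Schur orthogonality gives
$$
\sum_{g\in G^F}|J(g)|^2=\frac{|G^F|}{q^D}\cdot\frac{q^dm_{\mathcal O}(\pi)}{\pi(1)}
\asymp\frac{q^dm_{\mathcal O}(\pi)}{\pi(1)}. \tag{5.1}
$$

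By Theorem 3.1, each $\operatorname{Av}(\mathcal A)$ is a pure perverse sheaf of weight $0$. It is therefore geometrically semisimple [BBD, 5.3.8]. Let $\mathcal P_i$ run over the $F$-stable simple summands of those $\operatorname{Av}(\mathcal A)$ with $x_{\mathcal A}\ne0$, up to isomorphism. Give each $\mathcal P_i$ a Frobenius structure of weight $0$. By Lemma 4.1 and (Q2), their number and their complexities are bounded. Put
$$
b_i=\sum_{\mathcal A}x_{\mathcal A}\operatorname{tr}\big(F,\operatorname{Hom}(\mathcal P_i,\operatorname{Av}(\mathcal A))\big).
$$
The eigenvalues of $F$ on these spaces have absolute value $1$, so $b_i\ll1$.

The isotypic components that are not $F$-stable contribute nothing to any trace. Hence $J=\sum b_it_{\mathcal P_i}$. For large $q$, property (Q3) gives
$$
\sum_{g\in G^F}|J(g)|^2\asymp\sum_i|b_i|^2\ll1. \tag{5.2}
$$
In the same way, Proposition 4.2(iii) becomes
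$$
c_\pi(\mathcal O)=\sum_ib_i\,q^{-j/2}\operatorname{tr}\big(F,H^j((\mathcal P_i)_1)\big).
$$
The space $H^j((\mathcal P_i)_1)$ has bounded dimension and weights $\leqslant j$. Thus $|c_\pi(\mathcal O)|^2\ll\sum|b_i|^2$. Combining this with (5.1) and (5.2) proves (1.1). ∎

### 5.2. Proof of Theorems 1.1 and 1.2 for large $q$

By (1.1), the function $c_\pi$ is bounded and vanishes outside $\mathscr O(\pi)$. Let $\mathcal O\in\mathscr O(\pi)^{\max}$. Only one term survives in Proposition 4.2(i), so
$$
c_\pi(\mathcal O)=m_{\mathcal O}(\pi). \tag{5.3}
$$
In particular, $m_{\mathcal O}(\pi)$ is bounded. Since it is at least $1$, the first inequality in (1.1) gives $\pi(1)\ll q^{d(\mathcal O)}$.

The second inequality, applied to a member of $\mathscr O(\pi)^{\max,\rm st}$, gives $q^{d_\pi}\ll\pi(1)$. Hence $q^{d_\pi-d(\mathcal O)}\ll1$. For large $q$ this forces $d(\mathcal O)=d_\pi$. Conversely, the members of $\mathscr O(\pi)^{\max,\rm st}$ are maximal by Lemma 2.1. This proves Theorem 1.1(i) for large $q$.

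Now let $\mathcal O$ be any rational orbit. The number of rational orbits is bounded. So, by Proposition 4.2, the terms of the expansion with $d(\mathcal O')<d_\pi$ contribute $O(q^{d_\pi-d(\mathcal O)-1})$. The other nonzero terms have $\mathcal O'\in\mathscr O(\pi)^{\max}$, and (5.3) applies to them. This proves Theorem 1.2 for large $q$. For bounded $q$ that theorem is trivial, since $|G^F|$ is then bounded.

The summands in Theorem 1.2 are nonnegative. If $\mathcal O\preccurlyeq\mathcal O'$ for some $\mathcal O'\in\mathscr O(\pi)^{\max}$, then their sum is at least $1/a(\mathcal O')$. Since $a(\mathcal O')$ is bounded, $m_{\mathcal O}(\pi)>0$ for large $q$. This proves Theorem 1.1(ii). ∎

### 5.3. Proof of Theorem 1.1(i) for all $q$

Fix $G$, $q$ and $\pi$. In each $F$-stable geometric orbit choose a rational point $X_0$. Choose a positive multiple $M$ of $p$ such that $F^M$ fixes every geometric nilpotent orbit, and such that $M$ is divisible by the order of each finite group $A_{X_0}\rtimes\langle F|_{A_{X_0}}\rangle$.

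Let $r\equiv1\pmod M$ be a large prime. We regard $G$ as a group over $k_r$, with additive character $\psi\circ\operatorname{Tr}_{k_r/k}$. For a rational orbit $\mathcal O$, let $\mathcal O_r$ be the $G^{F^r}$-orbit containing it.

Every $G^{F^r}$-orbit in $\mathcal N^{F^r}$ has this form. Indeed, its geometric orbit is $F$-stable. If $\mathcal O$ corresponds to $a\in A_{X_0}$ under Lang's theorem, then $\mathcal O_r$ corresponds to
$$
aF(a)\cdots F^{r-1}(a)=(aF)^rF^{-r}=a .
$$
Also, $\mathcal O_r\preccurlyeq\mathcal O'_r$ if and only if $\mathcal O\preccurlyeq\mathcal O'$, since $F$ and $F^r$ fix the same components of $\mathcal T(X,X')$.

Counting fixed points gives $|G^{F^r}|\equiv|G^F|\pmod r$, so $r$ does not divide $|G^{F^r}|$. The Glauberman correspondence [Is, Theorems 13.1 and 13.14] provides an $F$-invariant character $\tilde\pi\in\operatorname{Irr}(G^{F^r})$ and a sign $\epsilon$ such that
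$$
\tilde\pi(g)\equiv\epsilon\,\pi(g)\pmod r\qquad(g\in G^F),
$$
in the ring of algebraic integers.

Consider the sum in (2.1) for $\tilde\pi$. Its summand is $F$-invariant, and the $F$-orbits outside $N^F$ have $r$ elements. On $k$ the trace map is the identity, because $r\equiv1\pmod p$. Since $q^{rd}\equiv q^d\pmod r$, we get
$$
m_{\mathcal O_r}(\tilde\pi)\equiv\epsilon\,m_{\mathcal O}(\pi)\pmod r
\qquad\text{for every }\mathcal O. \tag{5.4}
$$

Take $r$ larger than $\pi(1)$ and than the bound for maximal multiplicities in Theorem 1.2, and large enough that Section 5.2 applies over $k_r$. Let $\mathcal O\in\mathscr O(\pi)^{\max}$. Then $0<m_{\mathcal O}(\pi)<r$, so (5.4) gives $\mathcal O_r\in\mathscr O(\tilde\pi)$.

Choose $\mathcal O'$ with $\mathcal O_r\preccurlyeq\mathcal O'_r\in\mathscr O(\tilde\pi)^{\max}$. By Section 5.2, we have $\mathcal O'\subset\mathbb O_{\tilde\pi}$ and $0<m_{\mathcal O'_r}(\tilde\pi)<r$. A second use of (5.4) gives $\mathcal O'\in\mathscr O(\pi)$. As $\mathcal O\preccurlyeq\mathcal O'$, maximality forces $\mathcal O=\mathcal O'$.

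So all members of $\mathscr O(\pi)^{\max}$ lie in the single geometric orbit $\mathbb O_{\tilde\pi}$. They include the members of $\mathscr O(\pi)^{\max,\rm st}$, so this orbit is $\mathbb O_\pi$. ∎

## 6. Rational wavefront sets for classical groups

### 6.1. Comparison of the two orders

Let $p$ be odd, and let $G$ be the isometry group of a symplectic or quadratic space $V$. The definition of $\preccurlyeq$ and the proof of Lemma 2.1 do not use the connectedness of $G$.

For $X\in\mathcal N^F$, let $\beta_j(X)$ be the nondegenerate form induced by $(v,X^jw)$ on $V/\ker X^j$. In the notation of [W, §3.2], $\dim\ker X^j=C_j(X)$. Suppose that $\beta_j(X)$ is symmetric. Up to a scalar independent of $X$, its Witt class is then the sum of the quadratic forms carried by the rows of length $>j$, and that sum has discriminant $\operatorname{sgn}_j(X)$. The order of [W] can therefore be stated as follows:

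> $X\leqslant X'$ if, for every $j$, we have $\operatorname{rank}X^j\leqslant\operatorname{rank}X'^j$, and $\beta_j(X)\cong\beta_j(X')$ whenever these ranks are equal.

By [W, Lemma 3.2], this order is generated by the following replacements of rows. Here $\lambda\geqslant\delta>0$ have the parity of the rows that carry signs, $\varepsilon$ is the square class of $-1$, and no row may have negative length.
$$
\begin{aligned}
(\lambda-1)^2&\to(\lambda,a),(\lambda-2,\varepsilon a),\\
(\lambda,a),(\delta,b)&\to(\lambda+2,ca),(\delta-2,cb)\qquad(c=\pm),\\
(\lambda,a),(\delta^2,b)&\to(\lambda+2,ab),(\delta-1)^2,\\
(\lambda^2,a),(\delta,b)&\to(\lambda+1)^2,(\delta-2,ab),\\
(\lambda^2,a),(\delta^2,a)&\to(\lambda+1)^2,(\delta-1)^2 .
\end{aligned}
$$

**Proposition 6.1.** *The orders $\preccurlyeq$ and $\leqslant$ coincide.*

*Proof.* We use the criterion of Lemma 2.1, with $r$ odd.

Suppose that $X\preccurlyeq X'$. The rank inequalities hold by semicontinuity. Suppose that the $j$-th ranks are equal, and choose a complement to $\ker X^j$. If $Y\in\operatorname{Ad}G(E_r)X'$ is close to $X$, then the Gram determinants of $(v,X^jw)$ and $(v,Y^jw)$ on this complement have ratio in $1+tk_r[[t]]$. This ratio is a square. A nonsquare of $k$ remains a nonsquare in $E_r$, so $X\leqslant X'$.

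For the converse, it suffices to treat one replacement $X\to X'$. The criterion of Lemma 2.1 is compatible with orthogonal sums, so we may discard all other rows.

We next remove columns, following Kraft and Procesi [KP]. Suppose that $X$ and $X'$ have the same rank, and identify $\beta_1(X)$ and $\beta_1(X')$ with one space $V_1$. The quotient maps $S,S':V\to V_1$ satisfy $X=S^*S$ and $X'=S'^*S'$. The diagrams of $X_1=SS^*$ and $X_1'=S'S'^*$ are obtained by deleting the first column, and $X_1\leqslant X_1'$.

The map $S\mapsto SS^*$ is smooth at surjective $S$. By Witt's theorem, two surjections with the same image under this map differ by an isometry of $V$. Hence $X_1\preccurlyeq X_1'$ implies $X\preccurlyeq X'$. After deleting as many columns as possible, we are left with
$$
[1^2]\to[2],\qquad [\lambda,2]\to[\lambda+2],\qquad [\lambda^2,2]\to[(\lambda+1)^2]
$$
in a symplectic space, and with
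$$
[\lambda,1^2]\to[\lambda+2],\qquad[\lambda^2,1^2]\to[(\lambda+1)^2]
$$
in a quadratic space.

In the first case $X=0$, and the relation is clear. In the other cases, let $e\in\{1,2\}$ be the number of rows of $X'$. We construct a self-dual flag over $k$, with all steps of dimension $e$, whose nilradical $\mathfrak u$ contains $X$.

Let $\delta\in\{1,2\}$ be the length of the last row of $X$, and put $s=(\lambda-\delta)/2$. Start with the subspaces $V^{(i)}=\operatorname{im}X^{\lambda-i}$, for $i\leqslant s$, and their orthogonals. It remains to treat the operator $\bar X$ induced on $V^{(s)\perp}/V^{(s)}$.

- If $\bar X$ has type $[2^2]$, take $\ker\bar X$, the space $\ker\bar X+kv$ and its orthogonal, for any $v\notin\ker\bar X$.
- If $\bar X$ has type $[2^3]$, take $\ker\bar X+kv$ and its orthogonal, where $v$ represents a nonzero isotropic vector of the ternary form $\beta_1(\bar X)$.
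- If $\bar X$ has type $[1^3]$, take an isotropic line and its orthogonal.
- If $\bar X$ has type $[1^4]$, take a totally isotropic plane. One exists because a space carrying an element of type $[(\lambda+1)^2]$ is split.

The elements with the Jordan type of $X'$ are Zariski dense in $\mathfrak u$, and hence $t$-adically dense in $\mathfrak u(E_r)$. In the last three cases they lie in a single $G(E_r)$-orbit, so $X\preccurlyeq X'$.

In the case $[2^2]$, the orbit of a regular element $Y\in\mathfrak u(E_r)$ is determined by the square class of $(v,Yv)$. For $Y$ close to $X$, this is the class of $(v,Xv)$, provided the latter is nonzero. The binary form $\beta_1(\bar X)$ represents every element of $k^\times$, so we can choose $v$ to match the class of $X'$. ∎

*Proof of Corollary 1.3.* Every odd prime is very good for $\mathrm{Sp}(V)$ and $\mathrm{SO}(V)$. So only $G=\mathrm O(V)$ needs an argument.

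The restriction of $\pi$ to $\mathrm{SO}(V)^F$ is a sum of conjugate irreducible representations $\sigma$. Their orbits $\mathbb O_\sigma$ lie in one geometric $G$-orbit. By (2.1), the multiplicity of $\pi$ at $X$ is the sum of the multiplicities of the $\sigma$ at $X$. Finally, $X\preccurlyeq X'$ for $G$ if and only if $X\preccurlyeq\operatorname{Ad}(g)X'$ for $\mathrm{SO}(V)$, for some $g\in G^F$. Both assertions now follow from Theorem 1.1, applied to the $\sigma$, and from Proposition 6.1. ∎

### 6.2. Proof of Proposition 1.4

Let $G=\mathrm U_n$ with $n=q+1$, and let $T=\mathrm U_1^n$. Let $\theta$ be the character of $T^F$ whose components are the $q+1$ distinct characters of $\mathrm U_1^F$. It is in general position, so $\pi=\pm R_T^\theta$ is irreducible [DL]. Kawanaka's formula [Ka, (3.2.14)] and the orthogonality of Green functions give
$$
m_{[\mu]}(\pi)=\pm\sum_\lambda\chi^\lambda(1)\,K_{\lambda\mu}(-q).
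$$
Here $\chi^\lambda$ runs over the irreducible characters of $S_n$, and $K_{\lambda\mu}$ is the Kostka–Foulkes polynomial. Thus
$$
m_{[n]}(\pi)=1,\qquad m_{[n-1,1]}(\pi)=\pm(n-1-q)=0 .
$$
On the other hand, $[n-1,1]\preccurlyeq[n]$. Indeed, $\Sigma_X\cap\mathcal N$ is normal because $\mathcal N$ is normal and (2.2) is smooth. It is connected by contraction. Centralizers in $G$ are connected, so $\mathcal T(X,X')$ is irreducible for regular $X'$.

Now let $G=\mathrm{Sp}_4$ and $T=\mathrm U_1\times\mathrm U_1$. The Green function of $T$ takes the following values [Sr]: $(q-1)^2(q^2+1)$ at $1$, $(q-1)^2$ on transvections, and $1-q$ and $1-3q$ on the split and anisotropic classes of type $[2^2]$.

Let $\mathcal O$ be the anisotropic orbit of type $[2^2]$. Then $N^F$ is the space of binary quadratic forms. The sums of $\psi(-f)$ over the forms of rank one, the split forms and the anisotropic forms are $-(q+1)$, $0$ and $q$. By (2.1),
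$$
\langle R_T^\theta,\Gamma_{\mathcal O}\rangle
=q^{-3}\big((q-1)^2(q^2+1)-(q+1)(q-1)^2+q(1-3q)\big)=q-3 .
$$
Take $q=3$ and $\theta=(\theta_1,\theta_1^2)$, where $\theta_1$ has order $4$. Then $\theta$ is nonsingular, so $R_T^\theta$ is a true character with a generic constituent $\pi$ [DL, §10]. Thus $\mathscr O(\pi)$ contains a regular orbit but does not contain $\mathcal O$. By the case $[2^2]\to[4]$ in the proof of Proposition 6.1, $\mathcal O$ lies below both regular orbits. ∎
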